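\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}

\begin{document}

\begin{center}
{\Large\bf Stochastic reaction-diffusion systems with control of mass: quadratic reactions and the critical growth of the noise}\\[0.5cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove global existence for quasipositive, mass-controlled reaction--diffusion systems with multiplicative noise when the reactions are quadratic, in every dimension and for all diffusion coefficients. This covers the reaction $A+B\rightleftharpoons C+D$, which was left open by Milesis and Salins. More generally, the reactions may have any polynomial growth, provided that their triangular partial sums are at most quadratic (cubic if $d=1$). The noise coefficient may be superlinear. For the Riesz covariance $|x-y|^{-\beta}$ we allow growth of order $\gamma\le 1+\frac{2-\beta}{2d}$, and for space-time white noise growth of order $\gamma\le\frac32$. This range is optimal: for every larger $\gamma$ the scalar equation already explodes with positive probability. The last result proves a conjecture of Salins and Zhang on smooth domains.
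\end{abstract}

\section{Introduction}

Let $D\subset\R^d$ be a bounded, connected open set with $C^\infty$ boundary and let $d_1,\dots,d_m>0$. For $i\in\{1,\dots,m\}$ we consider
\begin{equation}\label{system}
\begin{cases}
\partial_tu_i-d_i\Delta u_i=f_i(u)+\sum\limits_{k=1}^r\sigma_{ik}(u)\dot W_k&\text{in }(0,\infty)\times D,\\
u_i=0\ \text{ or }\ \partial_nu_i=0&\text{on }(0,\infty)\times\partial D,\\
u_i(0,x)=u_{i0}(x),
\end{cases}
\end{equation}
with the same boundary condition for all components. The $\dot W_k$ are independent Gaussian noises, white in time, with spatial covariances $L_k$. The theory for Lipschitz coefficients is classical \cite{DPZ}, and Cerrai \cite{Cerrai} treated polynomial reactions with a dissipative leading part. Reactions that come from the mass-action law are usually not of this kind. They preserve positivity and satisfy the \emph{mass control}
\begin{equation}\label{M}
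f_1(a)+\dots+f_m(a)\le C_0(1+a_1+\dots+a_m),\tag{M}
\end{equation}
but these two properties do not prevent blow-up, even without noise \cite{PS00}.

Milesis and Salins \cite{MS} recently proved that \eqref{system} has a global solution when $f$ grows polynomially, $\sigma$ grows linearly, and the triangular condition
\begin{equation}\label{T}
f_1(a)+\dots+f_i(a)\le C_0(1+a_1+\dots+a_m)^\mu,\qquad i=1,\dots,m,\tag{T$_\mu$}
\end{equation}
holds with $\mu=1$. They point out that their method does not reach the reversible reaction $A+B\rightleftharpoons C+D$, for which
\begin{equation}\label{four}
f_1(a)=f_2(a)=-f_3(a)=-f_4(a)=-k_1a_1a_2+k_2a_3a_4 .
\end{equation}
These reactions satisfy \eqref{M}, and they satisfy \eqref{T} with $\mu=2$, as all quadratic reactions do.

In the deterministic literature \eqref{T} is known as an intermediate sum condition. It goes back to Morgan \cite{Morgan}; see also Pierre's survey \cite{Pierre}. For quadratic reactions, global existence in every dimension is due to Kanel \cite{Kanel}, Caputo, Goudon and Vasseur \cite{CGV}, Souplet \cite{Souplet}, and Fellner, Morgan and Tang \cite{FMT}. Pierre and Schmitt \cite{PS23} showed that any superquadratic growth permits blow-up once the dimension is large. For reactions of arbitrary polynomial growth, Morgan and Tang \cite{MT} allow $\mu\le1+\frac4{d+2}$, which includes $\mu=2$ when $d=2$. Yang, Kostianko, Sun, Tang and Zelik \cite{YKSTZ} allow $\mu=3$ when $d=1$.

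Much less is known in the presence of noise. Leocata and Vovelle \cite{LV} proved global existence for a stochastic version of \eqref{four} on the torus of dimension $d\le2$, using its entropy structure. Agresti \cite{Agresti} and Agresti, Kniely and Tang \cite{AKT} showed that a suitably chosen transport noise can delay or prevent blow-up. A local theory for rough multiplicative noise is developed in \cite{AGV}.

A second question is how fast $\sigma$ may grow. Consider the scalar equation with $f=0$ and $\sigma(a)=a^\gamma$. For space-time white noise, solutions are global if $\gamma<\frac32$ (Mueller \cite{Mueller91}) or $\gamma=\frac32$ (Salins \cite{Salins}), and they can explode if $\gamma>\frac32$ (Mueller \cite{Mueller00}, after Mueller and Sowers \cite{MuellerSowers}). For the Riesz covariance $|x-y|^{-\beta}$, Franzova \cite{Franzova} proved global existence for $\gamma<1+\frac{2-\beta}{2d}$. Salins and Zhang \cite{SZ} reached the endpoint, for more general covariances and $\sigma\ge0$, and conjectured that it is the threshold for explosion.

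We address both questions. To state the results, recall that a mild solution of \eqref{system} satisfies
\begin{equation}\label{mild}
\begin{split}
u_i(t,x)=\int_DG_i(t,x,y)u_{i0}(y)dy&+\int_0^t\!\int_DG_i(t-s,x,y)f_i(u(s,y))\,dyds\\
&+\sum_{k=1}^r\int_0^t\!\int_DG_i(t-s,x,y)\sigma_{ik}(u(s,y))W_k(dyds),
\end{split}
\end{equation}
where $G_i$ is the heat kernel of $d_i\Delta$. We take the local theory from \cite[Section 1 and Corollary 4.1]{MS}, where positivity is deduced from Kotelenez's comparison theorem \cite{Kotelenez}. It is based on truncating the coefficients and uses no growth condition. Under Assumptions \ref{a:data}--\ref{a:noise} below, it gives a unique local mild solution, which is nonnegative and continuous for $t>0$. With
\[
V:=1+u_1+\dots+u_m,\qquad \tau_n:=\inf\{t>0:\|V(t)\|_{L^\infty(D)}\ge n\},\qquad\tau_\infty:=\sup_n\tau_n,
\]
the solution is defined on $[0,\tau_\infty)$. It is \emph{global} if $\Prob(\tau_\infty=\infty)=1$.

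Let $\gamma$ be the order of growth of $\sigma$, and let $\eta\in(0,1)$ be the exponent of \cite{MS} that measures the roughness of the noise. Thus $\eta=\frac12$ for white noise and $\eta=\frac\beta2$ for the Riesz covariance. Set
\begin{equation}\label{critical}
\mu_c:=\max\Big\{2,1+\frac2d\Big\},\qquad\gamma_c:=1+\frac{1-\eta}d .
\end{equation}
For reactions of polynomial growth that satisfy \eqref{M} and \eqref{T}, we prove the following.
\begin{itemize}
\item For white or Riesz noise, \emph{the solution is global whenever $\mu\le\mu_c$ and $\gamma\le\gamma_c$} (Theorem \ref{t:critical}).
\item For the same noises, \emph{every $\gamma>\gamma_c$ allows explosion}, already for the scalar equation (Theorem \ref{t:explosion}).
\item For every covariance bounded by a multiple of $|x-y|^{-2\eta}$, with $2\eta<d$, the solution is global if $\mu\le2$ and $\gamma<\gamma_c$. If $\gamma=1$, its supremum has moments of all orders (Theorem \ref{t:quadratic}).
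\item For every covariance admitted in \cite{MS}, the solution is global if $\mu<1+\frac2d$ and $\gamma<\gamma_c$ (Theorem \ref{t:subcritical}). The global existence theorem of \cite{MS} is the case $\mu=\gamma=1$.
\end{itemize}

It is not enough to subtract the stochastic convolution and apply a deterministic theorem. For quadratic reactions this bounds the solution by a superlinear function of the convolution, and the estimate does not close. We show instead that the averages of $V$ over balls of radius $\sqrt\rho$ are $O(\rho^{-\alpha})$ in $L^p$ for some $\alpha<1$. This step uses no property of $f$ beyond positivity and \eqref{M}. It rests on a test function that is a supersolution for all diffusion coefficients at once, and on a local $L^2$ estimate that controls the noise at each scale. Since $\alpha<1$, quadratic terms are then of lower order. A deterministic bound of this Morrey type was proved for $d=1$ in \cite{YKSTZ}, and related H\"older estimates appear in \cite{CGV,STY}.

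The explosion proof uses no independence between different regions of space. If there were no explosion, the solution would lose expectation wherever its local averages are large, as a strict local martingale does. The total loss is bounded by the initial mass. For $\gamma>\gamma_c$ this gives so much integrability that no loss can occur, which is a contradiction.

Sections \ref{s:notation} and \ref{s:assumptions} contain the notation and the assumptions. Section \ref{s:aux} contains the auxiliary estimates, and the four theorems are proved in Section \ref{s:main}.

\section{Notational remarks}\label{s:notation}

We fix $T>0$ and write $Q_t=(0,t)\times D$. We denote by $\|\cdot\|_p$ the norm of $L^p(D)$, by $\langle\cdot,\cdot\rangle$ the inner product of $L^2(D)$, and by $p'$ the conjugate exponent of $p$. We set $d_-=\min_id_i$ and $d_+=\max_id_i$. For a stopping time $\tau\le T$ and a function $g$ on $D$, let
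\[
\|F\|_{p,\tau}:=\Big(\E\int_0^\tau\!\int_D|F|^p\,dxdt\Big)^{1/p},\qquad
|g|_k^2:=\int_D\int_Dg(y)g(y')L_k(y,y')\,dydy' .
\]
The heat kernel and semigroup of $\Delta$ with the boundary condition of \eqref{system} are $G$ and $S_t$, so that $G_i(t,x,y)=G(d_it,x,y)$. Those with the Neumann condition are $H$ and $H_t$. Local averages and the local mass are defined by
\[
\chi_\rho(z):=\rho^{-\frac d2}e^{-|z|/\sqrt\rho},\quad
\cA_\rho g(x):=\int_D\chi_\rho(x-y)g(y)dy,\quad
\cM(\rho,t):=\rho^{\frac d2}\|\cA_\rho V(t)\|_\infty .
\]
Note that $\cM(\rho,t)$ is nondecreasing in $\rho$, continuous in $t<\tau_\infty$, and at most $\|V(t)\|_1$.

We always take $n>1+\sum_i\|u_{i0}\|_\infty$. Constants $C,c>0$ may depend on $T$, $D$, the $d_i$, $\|u_0\|_\infty$, the exponents in use and the constants in the assumptions. They never depend on $n$ or on the Lipschitz constants of $f$ and $\sigma$. We abbreviate the Burkholder--Davis--Gundy and Hardy--Littlewood--Sobolev inequalities by BDG and HLS.

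\section{Assumptions}\label{s:assumptions}

Assumptions \ref{a:data}--\ref{a:noise} are in force throughout. Assumptions \ref{a:riesz} and \ref{a:endpoint} are used only where stated.

\begin{assumption}\label{a:data}
Each $u_{i0}$ is a nonnegative function in $L^\infty(D)$.
\end{assumption}

\subsection{Assumptions on $f$}

All conditions below are imposed for $a\in[0,\infty)^m$ and all $i$, with a constant $C_0>0$.

\begin{assumption}[Regularity and quasipositivity]
The function $f$ is locally Lipschitz, and $f_i(a)\ge0$ whenever $a_i=0$.
\end{assumption}

\begin{assumption}[Mass control]
Inequality \eqref{M} holds.
\end{assumption}

\begin{assumption}[Triangular control of order $\mu$]\label{a:triangular}
There are $\mu\ge1$ and a lower triangular matrix $(P_{ij})$ with positive diagonal such that
\[
\sum_{j\le i}P_{ij}f_j(a)\le C_0(1+a_1+\dots+a_m)^\mu .
\]
\end{assumption}

\begin{assumption}[Polynomial upper bound]\label{a:poly}
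There is $\ell\ge1$ such that $f_i(a)\le C_0(1+a_1+\dots+a_m)^\ell$.
\end{assumption}

\begin{remark}
A weighted mass control, with $\sum_ic_if_i$ on the left of \eqref{M} and $c_i>0$, reduces to \eqref{M} in the unknowns $c_iu_i$.
\end{remark}

\subsubsection{Examples of reactions $f$}

\begin{enumerate}
\item The reactions \eqref{four} satisfy these assumptions with $\mu=\ell=2$. So does every mass-conserving mass-action network in which each reaction consumes at most two molecules.
\item For $A+B\rightleftharpoons jC$ with $j\ge2$, list the species $C$ first. Then $f_1=j(a_2a_3-a_1^j)$ and $f_2=f_3=-f_1/j$. We have $f_1\le ja_2a_3$ and $f_1+jf_2=f_1+jf_3=0$. Hence a weighted mass is conserved, $\mu=2$ and $\ell=j$.
\end{enumerate}
Neither \eqref{four} nor the second example admits $\mu=1$.

\subsection{Assumptions on $\sigma$}

\begin{assumption}[Growth of order $\gamma$]
Each $\sigma_{ik}$ is locally Lipschitz, $\sigma_{ik}(a)=0$ whenever $a_i=0$, and for some $\gamma\ge1$,
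\[
|\sigma_{ik}(a)|\le C_0(1+a_1+\dots+a_m)^\gamma .
\]
\end{assumption}

We write $\bar\sigma_k:=\sum_i\sigma_{ik}$.

\subsection{Assumptions on the noise $\dot W$}

The noises are independent, and $\int_0^t\int_Dg\,W_k(dyds)$ has quadratic variation $\int_0^t|g(s)|_k^2ds$ for predictable $g$. Space-time white noise is the case $d=1$, $L_k(x,y)=\delta(x-y)$. The standing assumption is that of \cite{MS}.

\begin{assumption}\label{a:noise}
Each $L_k$ is symmetric, positive definite and nonnegative. There is $\eta\in(0,1)$ such that, for $t$ in bounded intervals,
\[
\sup_{x\in D}\int_DL_k(x,y)dy<\infty,\qquad\sup_{x\in D}|G(t,x,\cdot)|_k^2\le Ct^{-\eta}.
\]
\end{assumption}

In particular $|g|_k\le C\|g\|_2$, and $|g|_k\le|\tilde g|_k$ whenever $|g|\le\tilde g$.

\begin{assumption}[Riesz bound]\label{a:riesz}
Either $d=1$ and $\eta=\frac12$, or else $2\eta<d$ and $L_k(x,y)\le C|x-y|^{-2\eta}$ for all $k$.
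\end{assumption}

\begin{assumption}[Endpoint condition]\label{a:endpoint}
For each $k$, at least one of the following holds: $\dot W_k$ is space-time white noise; $L_k$ is a multiple of $|x-y|^{-\beta}$ for some $\beta\in(0,d)$; or $\bar\sigma_k$ does not change sign.
\end{assumption}

White noise, and the Riesz kernel $|x-y|^{-\beta}$ with $0<\beta<\min\{2,d\}$, satisfy all three assumptions for every $\sigma$. The other examples in \cite{MS} are the spectral kernels $\int_0^\infty s^{d/2-\eta-1}e^{-\theta s}G(s,x,y)ds$ with $2\eta<d$ and $\theta>0$. They satisfy Assumptions \ref{a:noise} and \ref{a:riesz} by \eqref{gauss} below.

\section{Auxiliary results}\label{s:aux}

We use the Gaussian bounds for the Neumann kernel \cite{GSC}: there is $C_1\ge2$ such that for all $t>0$ and $x,y\in D$,
\begin{equation}\label{gauss}
C_1^{-1}(t\wedge1)^{-\frac d2}e^{-C_1|x-y|^2/t}\le H(t,x,y)\le C_1(t\wedge1)^{-\frac d2}e^{-|x-y|^2/(C_1t)} .
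\end{equation}
Moreover $0<G\le H$ and $H_t1=1$. In the following consequences, $h$ and $R$ range over a bounded interval. The operators $S_h$, $H_h$ and $\cA_h$ map $L^q(D)$ to $L^p(D)$, $q\le p$, with norm at most $Ch^{-\frac d2(\frac1q-\frac1p)}$. For $g\ge0$ and $h\le R$,
\begin{equation}\label{averages}
S_{d_ih}g\le C\cA_hg,\qquad\cA_RS_{d_ih}g\le C\cA_Rg,\qquad\cA_Rg\le C\cA_RH_{d_-R}g .
\end{equation}
The last two hold because $\chi_R(x-z)/\chi_R(x-y)$ lies between $e^{-|z-y|/\sqrt R}$ and $e^{|z-y|/\sqrt R}$.

\subsection{Estimates on the stochastic convolution}

Set $p_0:=2(d+2)/(1-\eta)$, and note that $p_0>6$.

\begin{lemma}\label{l:damped}
Let $g$ be predictable with $|g|\le1$, let $\lambda\ge1$ and $p>p_0$, and put
\[
Z(t,x)=\int_0^t\!\int_De^{-\lambda(t-s)}G_i(t-s,x,y)g(s,y)W_k(dyds).
\]
Then $\sup_{Q_T}\E|Z|^p\le C\lambda^{-p(1-\eta)/2}$ and $\E\sup_{Q_T}|Z|^p\le C\lambda^{-p(1-\eta)/4}$.
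\end{lemma}

\begin{proof}
The first bound follows from BDG and $\int_0^\infty e^{-2\lambda h}h^{-\eta}dh=C\lambda^{\eta-1}$. For the second, let $a=(1-\eta)/4$ and define $Y$ like $Z$, with the extra factor $(t-s)^{-a}$. BDG gives $\E|Y(t,x)|^p\le C\lambda^{-p(1-\eta)/4}$. By the factorization formula \cite[Theorem 5.10]{DPZ},
\[
\|Z(t)\|_\infty\le C\int_0^t(t-s)^{a-1-\frac d{2p}}\|Y(s)\|_p\,ds\le C\|Y\|_{L^p(Q_T)},
\]
where the last step uses $a>(d+2)/(2p)$.
\end{proof}

\begin{lemma}\label{l:hls}
Under Assumption \ref{a:riesz}, with $b:=d/(d-\eta)\in(1,2]$,
\[
|G(h,x,\cdot)g|_k^2\le Ch^{-\eta}\big(S_h|g|^b(x)\big)^{2/b}.
\]
\end{lemma}

\begin{proof}
We have $|\cdot|_k\le C\|\cdot\|_b$. This was noted above when $b=2$, and it is HLS otherwise. Now use $G^b\le Ch^{-d(b-1)/2}G$ and $d(b-1)/b=\eta$.
\end{proof}

The next lemma bounds the noise at one scale by the local $L^2$ norm at that scale. It requires
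\begin{equation}\label{range}
\gamma=1,\qquad\text{or}\qquad\gamma\le\gamma_c\ \text{ and }\ \gamma<\frac32-\frac\eta d .
\end{equation}
Condition \eqref{range} holds for all $\gamma<\gamma_c$ if $d=2$, and for all $\gamma\le\gamma_c$ if $d\ge3$.

\begin{lemma}\label{l:scale}
Suppose that Assumption \ref{a:riesz} and \eqref{range} hold. For bounded $v\ge0$, $R\le1$ and $x\in D$,
\begin{multline*}
R\,|\chi_R(x-\cdot)v^\gamma|_k^2+\int_0^R\!\int_D\chi_R(x-z)\,|G_i(h,z,\cdot)v^\gamma|_k^2\,dzdh\\
\le CR^{1-\eta}\|\cA_Rv\|_\infty^{2\gamma-2}\,\cA_R(v^2)(x).
\end{multline*}
\end{lemma}

\begin{proof}
Put $w=\chi_R(x-\cdot)^{1/2}v$, so that $\|w\|_2^2=\cA_R(v^2)(x)$, and let
\[
\Gamma(z)=\int_0^{2R}h^{-d/2}e^{-|z|/(2\sqrt h)}dh .
\]
Both terms on the left are bounded by a multiple of
\[
J:=\int_D\int_D\Gamma(y-y')L_k(y,y')\,(wv^{\gamma-1})(y)\,(wv^{\gamma-1})(y')\,dydy' .
\]
For the first term, use $R\chi_R(x-y)^{1/2}\chi_R(x-y')^{1/2}\le C\Gamma(y-y')$. For the second, integrate in $z$ using $G_i(h,z,y)\le Ch^{-d/2}e^{-2|z-y|/\sqrt h}$ and
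\[
\chi_R(x-z)\le\chi_R(x-y)^{1/2}\chi_R(x-y')^{1/2}e^{(|z-y|+|z-y'|)/(2\sqrt h)} .
\]

Under either alternative of Assumption \ref{a:riesz},
\begin{equation}\label{schur}
\sup_{y\in D}\int_Dh^{-d/2}e^{-|y-y'|/(2\sqrt h)}L_k(y,y')dy'\le Ch^{-\eta},\qquad h\le2 .
\end{equation}
If $\gamma=1$, Schur's test therefore gives $J\le CR^{1-\eta}\|w\|_2^2$.

Let $\gamma>1$ and set $s=d-2\eta-2d(\gamma-1)$. Condition \eqref{range} says exactly that $s>0$ and $s\ge d-2$. For $h\le2R$ we then have $h^{-d/2}\le CR^{(s+2-d)/2}h^{-1-s/2}$, and so
\[
\Gamma(z)\le CR^{1-\eta-d(\gamma-1)}|z|^{-s}e^{-|z|/(8\sqrt R)} .
\]
Extend $v$ and $w$ by zero and divide $\R^d$ into cubes $U$ of side $\sqrt R$. Define $q\in(1,2)$ by $1/q=\gamma-\frac12$. By HLS for the kernel $|z|^{-s-2\eta}$,
\[
J\le CR^{1-\eta-d(\gamma-1)}\sum_{U,U'}e^{-\operatorname{dist}(U,U')/(8\sqrt R)}\|wv^{\gamma-1}\|_{L^q(U)}\|wv^{\gamma-1}\|_{L^q(U')} .
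\]
By H\"older's inequality,
\[
\|wv^{\gamma-1}\|_{L^q(U)}\le\|w\|_{L^2(U)}\Big(\int_Uv\Big)^{\gamma-1}\le C\|w\|_{L^2(U)}\big(R^{d/2}\|\cA_Rv\|_\infty\big)^{\gamma-1}.
\]
Summing over $U$ and $U'$ with the Cauchy--Schwarz inequality proves the lemma.
\end{proof}

Assumption \ref{a:endpoint} enters only through the following lemma.

\begin{lemma}\label{l:localize}
Suppose that Assumption \ref{a:endpoint} holds. Let $g=\bar\sigma_k(v)$, where $v:D\to[0,\infty)^m$ is bounded. For $p\ge2$ and $h$ in a bounded interval,
\[
\Big(\int_D|H(h,x,\cdot)g|_k^p\,dx\Big)^{1/p}\le Ch^{-\frac d{2p'}}|g|_k .
\]
\end{lemma}

\begin{proof}
Since $|H(2h,x,\cdot)g|_k\le\int_DH(h,x,z)|H(h,z,\cdot)g|_k\,dz$, the $L^2\to L^p$ bound for $H_h$ reduces the claim to $p=2$. In that case
\[
J:=\int_D|H(h,x,\cdot)g|_k^2\,dx=\int_D\int_DH(2h,y,y')g(y)g(y')L_k(y,y')\,dydy' .
\]
If the noise is white or $g$ has one sign, then $g(y)g(y')L_k(y,y')\ge0$, and so $J\le Ch^{-d/2}|g|_k^2$.

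Now let $L_k=|x-y|^{-\beta}$. Extending functions by zero, we have
\[
|g|_k^2=c\int_{\R^d}|\hat g(\xi)|^2|\xi|^{\beta-d}d\xi,\qquad
J=c\int_{\R^d}\|H_h(e^{-\mathrm i\xi\cdot}g)\|_2^2\,|\xi|^{\beta-d}d\xi .
\]
Elliptic regularity gives $\|H_h\varphi\|_{W^{2d,2}(D)}\le Ch^{-d}\|\varphi\|_2$. Using an extension operator that is bounded on both $L^2$ and $W^{2d,2}$, we extend $H_h\varphi$ to a function $\phi$ on $\R^d$ with $\int|\hat\phi|^2(1+h|\zeta|^2)^{2d}d\zeta\le C\|\varphi\|_2^2$. By duality, $\|H_hw\|_2^2\le C\int|\hat w|^2(1+h|\zeta|^2)^{-2d}d\zeta$ for every $w\in L^2(D)$. Therefore
\[
J\le C\int_{\R^d}|\hat g(\zeta)|^2\int_{\R^d}(1+h|\zeta-\xi|^2)^{-2d}|\xi|^{\beta-d}\,d\xi\,d\zeta .
\]
In the inner integral, the region $|\xi|\ge|\zeta|/2$ contributes at most $Ch^{-d/2}|\zeta|^{\beta-d}$. The remaining region contributes at most $C(1+h|\zeta|^2)^{-2d}|\zeta|^\beta$, which obeys the same bound. Thus again $J\le Ch^{-d/2}|g|_k^2$.
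\end{proof}

\subsection{Lemmas from the theory of parabolic PDE}

On an interval $I=(t_0,t_1)\subset(0,T)$, and for $\lambda\ge0$, write
\[
\cR_i^\lambda F(t):=\int_{t_0}^te^{-\lambda(t-s)}S_{d_i(t-s)}F(s)\,ds .
\]
In the next two lemmas $u_i,z_i,F_i,\Phi$ are deterministic bounded functions on $I\times D$, and the constants do not depend on $I$ or $\lambda$. The first is a form of the duality estimate \cite[Lemma 3.4]{Pierre} on which \cite{MS} is based.

\begin{lemma}\label{l:duality}
Suppose that $u_i=z_i+\cR_i^\lambda F_i\ge0$ and $\sum_{j\le i}P_{ij}F_j\le\Phi$ for all $i$. Then, for $1<p<\infty$,
\[
\sum_i\|u_i\|_{L^p(I\times D)}\le C\sum_i\big(\|z_i\|_{L^p(I\times D)}+\|\cR_i^\lambda\Phi\|_{L^p(I\times D)}\big).
\]
\end{lemma}

\begin{proof}
By maximal regularity \cite{Lamberton}, $\Delta\cR_i^0$ is bounded on $L^p(I\times D)$. We have $\cR_i^\lambda=\cR_i^0(1-\lambda\cR_i^\lambda)$, and $\lambda\cR_i^\lambda$ is a contraction. Hence $\Delta\cR_i^\lambda$ is bounded uniformly in $\lambda$. The identity $\cR_i^\lambda=\cR_j^\lambda+(d_i-d_j)\Delta\cR_i^\lambda\cR_j^\lambda$ now gives $\|\cR_i^\lambda F_j\|\le C\|\cR_j^\lambda F_j\|=C\|u_j-z_j\|$. Since
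\[
0\le P_{ii}u_i\le P_{ii}z_i+\cR_i^\lambda\Phi-\sum_{j<i}P_{ij}\cR_i^\lambda F_j,
\]
the claim follows by induction on $i$.
\end{proof}

The second lemma localizes the $L^2$ estimate of Pierre and Schmitt \cite{PS00}. The extra component in its proof is a device from \cite{FMT}.

\begin{lemma}\label{l:L2}
Suppose that $u_i=z_i+\cR_i^0F_i\ge0$ and $\sum_iF_i\le C_0V$, where $V=1+\sum_iu_i$. If $|I|\le R\le1$, then for every $x\in D$,
\[
\int_I\cA_R(V^2)(x)\,ds\le C\int_I\cA_R(1+|z|^2)(x)\,ds .
\]
\end{lemma}

\begin{proof}
Let $v_i=\cR_i^0F_i$ for $i\ge1$. Put $d_0=d_1$ and $v_0=\cR_1^0(C_0V-\sum_iF_i)\ge0$. The functions $v=\sum_{i=0}^mv_i$ and $w(s)=\int_{t_0}^s\sum_{i=0}^md_iv_i$ satisfy
\[
v-\Delta w=C_0\int_{t_0}^sV .
\]
By maximal regularity, $w$ is a $W^{1,2}$ function of time with values in the domain of $\Delta$. With $Y=V+v_0\ge V$, the nonnegativity of the $u_i$ and of $v_0$ gives
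\[
v\,\partial_sw\ge\tfrac12d_-Y^2-C(1+|z|^2),\qquad|\partial_sw|\le C(Y+|z|).
\]
Let $\chi=\chi_R(x-\cdot)$, so that $|\nabla\chi|\le R^{-1/2}\chi$. Multiply the equation by $\chi\partial_sw$ and integrate over $D$. There is no boundary term under either boundary condition, so
\[
\int_D\chi v\,\partial_sw+\frac12\frac d{ds}\int_D\chi|\nabla w|^2\le\int_D\chi|\partial_sw|\Big(R^{-1/2}|\nabla w|+C_0\int_{t_0}^sV\Big).
\]
By Young's inequality, $E(s):=\int_D\chi|\nabla w|^2+\frac12d_-\int_{t_0}^s\int_D\chi Y^2$ satisfies
\[
E'\le CR^{-1}E+C\int_D\chi(1+|z|^2),\qquad E(t_0)=0 .
\]
Since $|I|\le R$, Gronwall's lemma finishes the proof.
\end{proof}

The third lemma provides the test function. It is modeled on the self-similar solutions with anomalous exponent of Barenblatt's equation \cite{KPV}.

\begin{lemma}\label{l:barrier}
There are $\kappa\in(0,\min\{1,\frac d2\})$ and a probability measure $\pi$ on $[d_-,2d_+]$, depending only on $D$ and $d_\pm$, such that
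\[
\psi(h,x,y):=h^\kappa\int H(\theta h,x,y)\,\pi(d\theta)
\]
satisfies $\partial_h\psi\ge d_i\Delta_y\psi$ for all $i$ and all $h>0$. Moreover, for $R$ in a bounded interval,
\begin{equation}\label{psi}
\begin{aligned}
\psi(h,x,y)&\ge cR^\kappa H(d_-R,x,y)&&\text{if }R\le h\le2R,\\
\psi(h,x,y)&\le CR^\kappa\chi_R(x-y)&&\text{if }R/2\le h\le2R .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
We omit the variables $x,y$. By \eqref{gauss}, $H(h)\le CH(C_1^2h)$ for all $h>0$. Given $s<s'\le2s$, take $h=(s'-s)/(C_1^2-1)$ and apply $H_{s-h}$ to get $H(s)\le CH(s')$. By iteration there is $C_*\ge1$ such that
\[
H(s)\le C_*H(s')\qquad\text{whenever }s\le s'\le(4d_+/d_-)s .
\]
This and \eqref{gauss} give \eqref{psi} for any $\kappa$ and $\pi$.

If $d\ge2$, let $\pi$ be uniform and $\kappa=1-1/(2C_*)$. Then $\psi$ is a multiple of $h^{\kappa-1}\int_{d_-h}^{2d_+h}H(s)ds$. Since $\Delta_yH=\partial_sH$, the function $(\partial_h-d_i\Delta_y)\psi$ has the sign of
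\[
(2d_+-d_i)H(2d_+h)+(d_i-d_-)H(d_-h)-\frac{1-\kappa}h\int_{d_-h}^{2d_+h}H(s)ds .
\]
The subtracted term is at most $d_+H(2d_+h)$, so this expression is nonnegative.

If $d=1$, let $\pi$ be the unit mass at $d_+$ and $\kappa=\frac12-\frac{d_-}{4d_+}$. By the method of images, $\sqrt sH(s)$ is nondecreasing, that is, $\partial_sH\ge-H/(2s)$. Hence
\[
(\partial_h-d_i\Delta_y)\psi\ge h^{\kappa-1}\Big(\kappa-\frac{d_+-d_i}{2d_+}\Big)H(d_+h)\ge0 .\qedhere
\]
\end{proof}

\subsection{Estimates on the mass}

Let $\tau\le T\wedge\tau_n$ be a stopping time. Let $\phi\ge0$ be smooth on $[t_0,t]\times\overline D$, with $\partial_n\phi=0$ and $(\partial_s+d_i\Delta+C_0)\phi\le0$ for all $i$. Then almost surely, for all $s\in[t_0,t\wedge\tau]$,
\begin{equation}\label{weak}
\langle V(s),\phi(s)\rangle\le\langle V(t_0),\phi(t_0)\rangle+\sum_k\int_{t_0}^s\!\int_D\one_{\{s'\le\tau\}}\phi\,\bar\sigma_k(u)\,W_k(dyds').
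\end{equation}
In the Neumann case, this follows by adding the weak formulations of the equations for the $u_i$ and of the heat equation for the constant $1$, and using \eqref{M}. In the Dirichlet case, test the equation for $u_i$ with $S_h\phi$ instead. Green's formula and $\partial_nG\le0$ give $\Delta S_h\phi\le S_h\Delta\phi$. Since $u_i\ge0$, letting $h\to0$ yields the weak formulation with $\le$ in place of equality, which suffices.

We use two choices of $\phi$. The first is $\phi=e^{-C_0s}$, as in \cite{Salins,SZ}. The stochastic integral in \eqref{weak} is then a continuous local martingale on $[0,T\wedge\tau_\infty)$, bounded below by $-\|V(0)\|_1$. Being a time-changed Brownian motion, it has finite quadratic variation and bounded paths. With $\mathcal Q(s):=\sum_k|\bar\sigma_k(u(s))|_k^2$, we obtain
\begin{equation}\label{mass}
\sup_{t<T\wedge\tau_\infty}\|V(t)\|_1+\int_0^{T\wedge\tau_\infty}\mathcal Q(s)ds<\infty\qquad\text{almost surely.}
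\end{equation}

The second is $\phi(s,y)=e^{-C_0s}\psi(\rho+t-s,x,y)$, where $\rho\le1$, $t\le T+1$ and $x\in D$. Let $N^*(t,x)$ be the supremum over $s\in[t_0,t]$ of the absolute value of the stochastic term in \eqref{weak}. By \eqref{psi},
\begin{equation}\label{key}
\rho^\kappa H_{d_-\rho}V(s)(x)\le C\langle\psi(\rho+t-t_0,x,\cdot),V(t_0)\rangle+CN^*(t,x)
\end{equation}
for $t_0\vee(t-\rho)\le s\le t\wedge\tau$. If $t_0=0$, the first term on the right is at most $C$.

The next result says that the mass cannot concentrate at a point, whatever the values of $\mu$ and $\gamma$.

\begin{proposition}\label{p:noatom}
Under Assumption \ref{a:endpoint}, almost surely
\[
\lim_{\rho\to0}\ \sup_{t<T\wedge\tau_\infty}\cM(\rho,t)=0 .
\]
\end{proposition}

\begin{proof}
Let $\vartheta$ be the first time at which $\int_0^t\mathcal Q$ reaches $\Lambda$. Put $\tau=T\wedge\vartheta\wedge\tau_n$ and $q=\mathcal Q\one_{[0,T\wedge\vartheta\wedge\tau_\infty)}$, so that $\|q\|_{L^1}\le\Lambda$. Since $\kappa<d/2$, we can fix $p>2$ such that $a:=\frac d{2p'}-\kappa$ satisfies $ap>1$.

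By \eqref{averages}, $\cM(\rho,s)\le C\rho^{d/(2p')}\|H_{d_-\rho}V(s)\|_p$. Take $t_0=0$ in \eqref{key}, raise it to the power $p$, integrate in $x$, and average over $t\in(s,s+\rho)$. This gives
\[
\sup_{s\le\tau}\cM(\rho,s)^p\le C\rho^{ap}+C\rho^{ap-1}\int_0^{T+1}\|N^*(t)\|_p^p\,dt .
\]
By BDG, Minkowski's inequality and Lemma \ref{l:localize},
\[
\E\|N^*(t)\|_p^p\le C\,\E\Big(\int_0^t(\rho+t-s)^{-2a}q(s)ds\Big)^{p/2}.
\]
Set $k_\rho(h)=\rho^{-2/p}(1+h/\rho)^{-2a}\one_{(0,T+1)}(h)$. Letting $n\to\infty$, we find
\[
\E\sup_{s<T\wedge\vartheta\wedge\tau_\infty}\cM(\rho,s)^p\le C\rho^{ap}+C\,\E\|k_\rho*q\|_{L^{p/2}(\R)}^{p/2}.
\]
Because $ap>1$, the functions $k_\rho$ are bounded in $L^{p/2}$ and tend to zero pointwise as $\rho\to0$. Hence they tend to zero in $L^1$. For every $M>0$,
\[
\|k_\rho*q\|_{L^{p/2}}\le\|k_\rho\|_{L^1}\|q\wedge M\|_{L^{p/2}}+C\|(q-M)^+\|_{L^1},
\]
so $\|k_\rho*q\|_{L^{p/2}}\to0$ almost surely. This norm is also at most $C\Lambda$, so the expectation tends to zero. Finally, use the monotonicity of $\cM$ in $\rho$, and let $\Lambda\to\infty$ by means of \eqref{mass}.
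\end{proof}

\section{Main results}\label{s:main}

In Sections \ref{ss:sub}--\ref{ss:critical}, $\vartheta$ is a stopping time that does not depend on $n$, and
\[
\tau:=T\wedge\vartheta\wedge\tau_n .
\]
First hitting times are taken in $[0,\tau_\infty)$, with $\inf\emptyset=\infty$. We prove global existence through the inequality
\begin{equation}\label{split}
\Prob(\tau_\infty\le T)\le\liminf_{n\to\infty}\Prob(\tau_n\le T\wedge\vartheta)+\Prob(\vartheta<T\wedge\tau_\infty).
\end{equation}

\subsection{Global existence for general covariances}\label{ss:sub}

Adding $\lambda u_i$ to both sides of \eqref{system}, we can rewrite \eqref{mild} for $t\le\tau$ as
\begin{equation}\label{dampedmild}
u_i(t)=e^{-\lambda t}S_{d_it}u_{i0}+\lambda\cR_i^\lambda u_i(t)+Z_i^\lambda(t)+\cR_i^\lambda f_i(u)(t).
\end{equation}
Here $t_0=0$, and $Z_i^\lambda$ is a sum of convolutions as in Lemma \ref{l:damped}. Their integrands $\one_{\{s\le\tau\}}\sigma_{ik}(u)$ are bounded by $C_0n^\gamma$. We first pass from $L^p$ to $L^\infty$.

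\begin{lemma}\label{l:lift}
There is $K=K(d,\eta,\gamma,\ell)$ such that for every $p>p_0$,
\[
\Prob(\tau_n\le T\wedge\vartheta)\le Cn^{K-p}\big(1+\|V\|_{p,\tau}^p\big).
\]
\end{lemma}

\begin{proof}
The $L^p\to L^\infty$ bound for $S_h$ and H\"older's inequality in time give $\lambda\cR_i^\lambda u_i\le C\lambda^{\frac{d+2}{2p}}\|V\|_{L^p(Q_\tau)}$ on $Q_\tau$. Assumption \ref{a:poly} gives $\cR_i^\lambda f_i(u)\le C_0n^\ell/\lambda$. Choose $\lambda=n^{\ell+4\gamma/(1-\eta)}$. Then \eqref{dampedmild} and Lemma \ref{l:damped} show that
\[
\E\sup_{Q_\tau}V^p\le C+C\lambda^{\frac{d+2}2}\|V\|_{p,\tau}^p .
\]
On the event $\{\tau_n\le T\wedge\vartheta\}$ we have $\sup_{Q_\tau}V=n$, so Markov's inequality applies.
\end{proof}

Since $K$ does not depend on $p$, it is enough to improve the trivial bound $\|V\|_{p,\tau}\le Cn$ by a fixed power of $n$. A bound on local averages does this.

\begin{lemma}\label{l:criterion}
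Let $\alpha>0$ satisfy
\begin{equation}\label{alpha}
\max\Big\{\mu-1,\frac{2(\gamma-1)}{1-\eta}\Big\}<\frac1\alpha .
\end{equation}
There is $\delta=\delta(\alpha,\mu,\gamma,\eta)>0$ with the following property. If $p>p_0$ and $\|\cA_\rho V\|_{p,\tau}\le C\rho^{-\alpha}$ for all $\rho\le T$ and all $n$, then $\Prob(\tau_n\le T\wedge\vartheta)\le C'n^{K-\delta p}$ for all $n$.
\end{lemma}

\begin{proof}
Fix $a$ strictly between the two sides of \eqref{alpha}, and let $\lambda=n^a$ and $\theta=1/(1+\alpha)$. By \eqref{averages} and Minkowski's inequality,
\[
\|\lambda\cR_i^\lambda u_i\|_{p,\tau}\le C\int_0^T\lambda e^{-\lambda h}\min\{n,h^{-\alpha}\}\,dh\le Cn^{1-\theta}\lambda^{\alpha\theta}.
\]
Apply Lemma \ref{l:duality} pathwise to \eqref{dampedmild}, with $\Phi=C_0n^\mu$ and with $z_i$ equal to the sum of the first three terms. With Lemma \ref{l:damped} we get
\[
\|V\|_{p,\tau}\le C\big(1+n^{1-\theta(1-a\alpha)}+n^{\gamma-a(1-\eta)/2}+n^{\mu-a}\big).
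\]
All three exponents are smaller than $1$ and independent of $p$. Now apply Lemma \ref{l:lift}.
\end{proof}

\begin{theorem}\label{t:subcritical}
Under Assumptions \ref{a:data}--\ref{a:noise}, if $\mu<1+\frac2d$ and $\gamma<\gamma_c$, then \eqref{system} has a unique global mild solution.
\end{theorem}

\begin{proof}
Let $\vartheta$ be the first time at which $\|V(t)\|_1\ge\Lambda$. Then $\cA_\rho V\le\Lambda\rho^{-d/2}$ on $Q_\tau$, and \eqref{alpha} holds with $\alpha=d/2$. By Lemma \ref{l:criterion} with $p$ large, the first term in \eqref{split} vanishes. By \eqref{mass}, the second tends to zero as $\Lambda\to\infty$.
\end{proof}

\subsection{Global existence for quadratic reactions}

To reach $\mu=2$ we must lower the exponent $\alpha=d/2$, which the mass provides, below $1$. Recall $\kappa$ from Lemma \ref{l:barrier}.

\begin{proposition}\label{p:morrey}
Suppose that Assumption \ref{a:riesz} and \eqref{range} hold. Let $\alpha\in(\kappa,1)$, and let $p>2$ satisfy $\alpha p'<1$. There is $\varepsilon>0$ with the following property. If $\rho_0\in(0,1]$ and
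\begin{equation}\label{small}
R^{1-\eta}\|\cA_RV(t)\|_\infty^{2\gamma-2}\le\varepsilon\qquad\text{for all }R\le\rho_0\text{ and }t<\tau,
\end{equation}
then $\|\cA_\rho V\|_{p,\tau}\le C_{\rho_0}\,\rho^{-\alpha}$ for all $\rho\le T$, with $C_{\rho_0}$ independent of $n$.
\end{proposition}

\begin{proof}
Let $\nu$ be the measure $e^{-\lambda t}d\Prob\,dt\,dx$ on $\Omega\times Q_T$, where $\lambda\ge0$ will be chosen last. The constants $C$ below do not depend on $\lambda$, $\rho_0$ or $\varepsilon$. Define
\begin{gather*}
A(\rho):=\|\one_{\{t<\tau\}}\cA_\rho V\|_{L^p(\nu)},\qquad\cN:=1+\sup_{\rho\le\rho_0}\rho^\alpha A(\rho),\\
B_R(t,x):=\frac1R\int_{(t-R)^+}^t\one_{\{s<\tau\}}\cA_R(V(s)^2)(x)\,ds .
\end{gather*}
These quantities are bounded for each $n$, since $V\le n$ on $Q_\tau$. Delaying a function by a time $h$ multiplies its $L^p(\nu)$ norm by at most $e^{-\lambda h/p}$.

\emph{Step 1: if $\varepsilon$ is small, then}
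\begin{equation}\label{B}
\|B_R\|_{L^{p/2}(\nu)}\le C\cN^2R^{-2\alpha}\qquad\text{for }R\le\rho_0 .
\end{equation}
Fix $(t,x)$ and let $t_0=(t-R)^+$. Apply Lemma \ref{l:L2} on $(t_0,t\wedge\tau)$ with
\[
z_i(s)=S_{d_i(s-t_0)}u_i(t_0)+Z_i(s),
\]
where $Z_i$ is the stochastic convolution of the integrands $\one_{(t_0,\tau]}\sigma_{ik}(u)$. This gives $B_R\le C(1+B'+B'')$, where
\begin{align*}
B'(t,x)&=\frac{\one_{\{t_0<\tau\}}}R\sum_i\int_0^R\cA_R\big((S_{d_ih}V(t_0))^2\big)(x)\,dh,\\
B''(t,x)&=\frac1R\int_{t_0}^t\cA_R(|Z(s)|^2)(x)\,ds .
\end{align*}

For $t\le R$ we have $B'\le C$. For $t>R$, apply H\"older's inequality in the form
\[
\cA_R(g^2)\le(\cA_Rg)^{2-p'}\big(\cA_R(g^p)\big)^{p'/p}
\]
to $g=S_{d_ih}V(t-R)$. By \eqref{averages} and H\"older's inequality for $\nu$,
\[
\|B'\|_{L^{p/2}(\nu)}\le C+\frac CR\int_0^RA(R)^{2-p'}A(h)^{p'}dh\le C\cN^2R^{-2\alpha}.
\]
The integral converges because $\alpha p'<1$.

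To bound $B''$, regard $Z_i$ as a single stochastic integral with values in the Hilbert space $L^2((t_0,t)\times D,\chi_R(x-z)\,ds\,dz)$. By Lemma \ref{l:scale} and \eqref{small}, its quadratic variation is at most
\[
C\sum_k\int_{t_0}^t\one_{\{s<\tau\}}\int_0^R\!\int_D\chi_R(x-z)|G_i(h,z,\cdot)V(s)^\gamma|_k^2\,dzdhds\le C\varepsilon RB_R(t,x).
\]
BDG in Hilbert space gives $\|B''\|_{L^{p/2}(\nu)}\le C\varepsilon\|B_R\|_{L^{p/2}(\nu)}$. For small $\varepsilon$ this term can be absorbed, and \eqref{B} follows.

\emph{Step 2: $\cN\le C$.} Let $\rho\le\rho_0$, and use \eqref{key} with $s=t$ and $t_0=(t-\rho_0)^+$. By \eqref{averages} and \eqref{psi},
\begin{equation}\label{A}
\rho^\kappa A(\rho)\le C+Ce^{-\lambda\rho_0/p}\rho_0^\kappa A(\rho_0)+C\|N^*\|_{L^p(\nu)} .
\end{equation}
Let $\mathcal D$ consist of $\rho$ and of the numbers $2^{-j}\rho_0>\rho$, $j\ge0$. For every $s\in[t_0,t]$ there is $R\in\mathcal D$ with $t-s\le R$ and $R/2\le\rho+t-s\le2R$. By \eqref{psi}, Lemma \ref{l:scale} and \eqref{small}, the martingale that defines $N^*(t,x)$ has quadratic variation at most
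\[
C\sum_{R\in\mathcal D}R^{2\kappa}\sum_k\int_{(t-R)^+}^t\one_{\{s<\tau\}}|\chi_R(x-\cdot)V(s)^\gamma|_k^2\,ds\le C\varepsilon\sum_{R\in\mathcal D}R^{2\kappa}B_R(t,x).
\]
BDG, \eqref{B} and $\alpha>\kappa$ now give $\|N^*\|_{L^p(\nu)}\le C\sqrt\varepsilon\,\cN\rho^{\kappa-\alpha}$. Multiplying \eqref{A} by $\rho^{\alpha-\kappa}$ and taking the supremum over $\rho\le\rho_0$, we obtain
\[
\cN\le C+C\big(e^{-\lambda\rho_0/p}+\sqrt\varepsilon\big)\cN .
\]
Choose $\varepsilon$ small, and then $\lambda$ large in terms of $\rho_0$. We get $\cN\le C$, which proves the claim for $\rho\le\rho_0$. For larger $\rho$ we have $\cA_\rho V\le C_{\rho_0}\cA_{\rho_0}V$, because $D$ is bounded.
\end{proof}

To verify \eqref{small} we use the identity
\begin{equation}\label{identity}
R^{1-\eta}\|\cA_RV(t)\|_\infty^{2\gamma-2}=R^{d(\gamma_c-\gamma)}\cM(R,t)^{2\gamma-2}.
\end{equation}

\begin{theorem}\label{t:quadratic}
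Suppose that Assumptions \ref{a:data}--\ref{a:riesz} hold.
\begin{enumerate}
\item[(i)] If $\mu\le2$ and $\gamma<\gamma_c$, then \eqref{system} has a unique global mild solution.
\item[(ii)] If $\gamma=1$ and $\mu<1+1/\kappa$, a range that includes $\mu\le\mu_c$, then the solution is global and
\[
\E\sup_{t\in[0,T]}\max_i\|u_i(t)\|_\infty^p<\infty\qquad\text{for all }T>0\text{ and }p\ge1 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The case $d=1$ is contained in Theorem \ref{t:subcritical}. Let $d\ge2$. Then \eqref{range} holds, and every $\alpha\in(\kappa,1)$ satisfies \eqref{alpha}. Fix such an $\alpha$, and then fix $p>p_0$ with $\delta p>K$ and $\alpha p'<1$. Let $\vartheta$ be the first time at which $\|V(t)\|_1\ge\Lambda$. By \eqref{identity}, condition \eqref{small} holds as soon as $\rho_0^{d(\gamma_c-\gamma)}\Lambda^{2\gamma-2}\le\varepsilon$. Proposition \ref{p:morrey} and Lemma \ref{l:criterion} show that the first term in \eqref{split} vanishes. Now let $\Lambda\to\infty$ and use \eqref{mass}.

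(ii) Choose $\alpha\in(\kappa,1)$ with $\alpha(\mu-1)<1$, and take $\vartheta=\infty$. Condition \eqref{small} only asks that $\rho_0^{1-\eta}\le\varepsilon$. Hence $\Prob(\tau_n\le T)\le C_pn^{K-\delta p}$ for every large $p$. So the tail of $\sup_{Q_T}V$ decays faster than any power.
\end{proof}

\begin{remark}
Part (ii) uses Assumption \ref{a:riesz} only through \eqref{schur}. It therefore also holds under the averaged bound $\sup_x\int_{D\cap B(x,s)}L_k(x,y)dy\le Cs^{d-2\eta}$, $s>0$. We do not know whether Assumption \ref{a:noise} alone suffices for quadratic reactions when $d\ge2$.
\end{remark}

\subsection{Global existence at the critical exponents}\label{ss:critical}

For $d\ge3$, Propositions \ref{p:noatom} and \ref{p:morrey} will suffice. For $d\le2$, condition \eqref{range} fails at $\gamma=\gamma_c$. In these dimensions $\mu_c=1+\frac2d$, and small local mass gives an $L^p$ bound directly.

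\begin{proposition}\label{p:critical}
Suppose that Assumption \ref{a:riesz} holds, $\mu\le1+\frac2d$ and $\gamma\le\gamma_c$. For $p>6$ and $\Lambda>0$ there is $\varepsilon>0$ with the following property. If $\rho_0\in(0,1]$ and
\[
\|V(t)\|_1\le\Lambda\quad\text{and}\quad\cM(\rho_0,t)\le\varepsilon\qquad\text{for all }t<\tau,
\]
then $\|V\|_{p,\tau}\le C_{\Lambda,\rho_0}$, with $C_{\Lambda,\rho_0}$ independent of $n$.
\end{proposition}

\begin{proof}
Since $V\ge1$, we may assume that $\mu=q:=1+\frac2d$ and $\gamma=\gamma_c$. Let $J(t)=\int_0^t\|V(s)\|_q^q\,ds$. Given $\delta_0>0$ and $\xi\in(0,\delta_0)$, define the stopping times
\[
t_0=0,\qquad t_j=\tau\wedge\inf\{t:J(t)\ge\xi+(j-1)\delta_0\},\quad j\ge1 .
\]
The intervals $I_j=(t_j,t_{j+1}]$ partition $(0,\tau]$, and $\int_{I_j}\|V\|_q^q\,ds\le\delta_0$. On $I_j$ we have
\[
u_i(t)=S_{d_i(t-t_j)}u_i(t_j)+Z_i^j(t)+\cR_i^0f_i(u)(t),
\]
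where $\cR_i^0$ starts at $t_j$ and $Z_i^j$ is the stochastic convolution of the integrands $\one_{I_j}\sigma_{ik}(u)$.

\emph{Step 1: one interval.} The smoothing of $S_h$, HLS in time and H\"older's inequality give, with $\frac1e=\frac1p+\frac2{d+2}<1$,
\[
\|\cR_i^0(V^q)\|_{L^p(I_j\times D)}\le C\|V^q\|_{L^e(I_j\times D)}\le C\delta_0^{\frac2{d+2}}\|V\|_{L^p(I_j\times D)} .
\]
For the noise, put $a=\frac{2(1-\eta)}{d+2}<\frac23$ and $\frac1{\tilde e}=\frac1p+\frac a2$, so that $\tilde e>2\ge b$. Note that $\eta+\frac{da}2=1-a$ and $qa=2\gamma-2$. By Lemma \ref{l:hls} and the smoothing of $S_h$,
\[
\Big(\int_D|G_i(h,x,\cdot)V^\gamma|_k^p\,dx\Big)^{2/p}\le Ch^{a-1}\|V^\gamma\|_{\tilde e}^2\le Ch^{a-1}\|V\|_q^{qa}\|V\|_p^2 .
\]
We apply BDG and Minkowski's inequality. Then we apply HLS in time, which is allowed since $a+\frac2p<1$, and H\"older's inequality:
\begin{align*}
\E\|Z_i^j\|_{L^p(Q_T)}^p&\le C\,\E\int_0^T\Big(\int_0^t(t-s)^{a-1}\one_{I_j}(s)\|V(s)\|_q^{qa}\|V(s)\|_p^2\,ds\Big)^{p/2}dt\\
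&\le C\delta_0^{ap/2}\,\E\|V\|_{L^p(I_j\times D)}^p .
\end{align*}
Insert both bounds into Lemma \ref{l:duality}, with $\lambda=0$ and $\Phi=C_0V^q$. Fix $\delta_0$, independently of $\Lambda$, $\varepsilon$ and $\rho_0$, so small that they can be absorbed. By \eqref{averages},
\[
\E\|V\|_{L^p(I_j\times D)}^p\le C\,\E\big[|I_j|+\one_{\{t_j<\tau\}}F(t_j)\big],\qquad F(t):=\int_0^T\|\cA_hV(t)\|_p^p\,dh .
\]

\emph{Step 2: summation.} We have $F(0)\le C$. Since $J$ is strictly increasing, a change of variables gives
\[
\int_0^{\delta_0}\sum_{j\ge1}\one_{\{t_j<\tau\}}F(t_j)\,d\xi=\int_0^\tau F(t)J'(t)\,dt .
\]
Summing over $j$ and averaging over $\xi$, we find
\begin{equation}\label{sum}
\|V\|_{p,\tau}^p\le C+C\,\E\int_0^\tau\|V(t)\|_q^q\,F(t)\,dt .
\end{equation}
Let $y=\|V(t)\|_p^p$ and $\theta=\frac2{d(p-1)}<1$. Interpolation gives $\|V(t)\|_q^q\le\Lambda^{1-\theta}y^\theta$. For $h\le\rho_0$ we have $\|\cA_hV\|_\infty\le\varepsilon h^{-d/2}$, and hence
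\[
\|\cA_hV\|_p^p\le C\min\{y,\Lambda\varepsilon^{p-1}h^{-1/\theta}\}.
\]
For $h\ge\rho_0$ we have $\cA_hV\le\Lambda\rho_0^{-d/2}$. Integrating in $h$ gives $F(t)\le C\Lambda^\theta\varepsilon^{2/d}y^{1-\theta}+C_{\Lambda,\rho_0}$. So the integrand in \eqref{sum} is at most $C\Lambda\varepsilon^{2/d}y+C_{\Lambda,\rho_0}y^\theta$. The first term is absorbed into the left side when $\Lambda\varepsilon^{2/d}$ is small, and the second is handled by Young's inequality.
\end{proof}

\begin{theorem}\label{t:critical}
Under Assumptions \ref{a:data}--\ref{a:endpoint}, if
\[
\mu\le\max\Big\{2,1+\frac2d\Big\}\qquad\text{and}\qquad\gamma\le1+\frac{1-\eta}d,
\]
then \eqref{system} has a unique global mild solution.
\end{theorem}

\begin{proof}
We may assume that $\gamma=\gamma_c$. Let $\vartheta$ be the first time at which $\|V(t)\|_1\ge\Lambda$ or $\cM(\rho_0,t)\ge\varepsilon_0$. We claim that there is $\varepsilon_0>0$, depending on $\Lambda$ but not on $\rho_0$, for which the first term in \eqref{split} vanishes.

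If $d\le2$, this follows from Proposition \ref{p:critical} and Lemma \ref{l:lift} with $p>\max\{p_0,K\}$. If $d\ge3$, then \eqref{range} holds, and we choose $\alpha$ and $p$ as in the proof of Theorem \ref{t:quadratic}(i). By \eqref{identity}, condition \eqref{small} holds when $\varepsilon_0^{2\gamma-2}\le\varepsilon$. The claim then follows from Proposition \ref{p:morrey} and Lemma \ref{l:criterion}. In both cases
\[
\Prob(\tau_\infty\le T)\le\Prob\Big(\sup_{t<T\wedge\tau_\infty}\|V(t)\|_1\ge\Lambda\Big)+\Prob\Big(\sup_{t<T\wedge\tau_\infty}\cM(\rho_0,t)\ge\varepsilon_0\Big).
\]
Let $\rho_0\to0$ using Proposition \ref{p:noatom}, and then let $\Lambda\to\infty$ using \eqref{mass}.
\end{proof}

\subsection{Explosion above the critical exponent}

We finish by showing that $\gamma_c$ cannot be increased in any dimension. We make no such claim for $\mu_c$ in a fixed dimension.

\begin{theorem}\label{t:explosion}
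Let $\dot W$ be space-time white noise, with $d=1$ and $\eta=\frac12$, or let its covariance satisfy
\[
c|x-y|^{-2\eta}\le L(x,y)\le C|x-y|^{-2\eta},\qquad0<2\eta<\min\{2,d\}.
\]
Let $\gamma>1+\frac{1-\eta}d$, and let $u_0\in L^\infty(D)$ be nonnegative and not almost everywhere zero. Then the solution of
\[
\partial_tu=\Delta u+u^\gamma\dot W,\qquad u(0)=u_0,
\]
with Dirichlet or Neumann boundary conditions, satisfies $\Prob(\tau_\infty\le T)>0$ for every $T>0$.
\end{theorem}

\begin{proof}
Suppose that $\tau_\infty>T$ almost surely. We write $|\cdot|_L$ for the norm $|\cdot|_k$ of the single noise. For $(t,x)\in Q_T$, let
\[
X_s:=S_{t-s}u(s)(x),\qquad0\le s\le t .
\]
By \eqref{mild}, $X$ is a continuous nonnegative local martingale, localized by the $\tau_n$, with
\[
X_0=S_tu_0(x)>0,\qquad X_t=u(t,x),\qquad d\langle X\rangle_s=|G(t-s,x,\cdot)u(s)^\gamma|_L^2\,ds .
\]
Define
\[
q_0:=2\gamma-1+\frac{2\eta}d,\qquad q_1:=1+\frac{2(\gamma-1)}{1-\eta}.
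\]
The hypothesis on $\gamma$ is equivalent to $q_0<q_1$.

\emph{Step 1: two bounds on the quadratic variation.} Let $g\ge0$ and $h\le T$. We have $\gamma b=(1-\frac b2)+\frac b2q_0$ and $\frac2b-1=2\gamma-q_0$. Lemma \ref{l:hls} and H\"older's inequality therefore give
\begin{equation}\label{upper}
|G(h,x,\cdot)g^\gamma|_L^2\le Ch^{-\eta}\,(S_hg(x))^{2\gamma-q_0}\,S_h(g^{q_0})(x).
\end{equation}
For a lower bound, let $w(y)=(1+|x-y|/\sqrt h)^{-2\eta}$. Then $|\varphi|_L^2\ge ch^{-\eta}\langle\varphi,w\rangle^2$ for all $\varphi\ge0$. For white noise this is the Cauchy--Schwarz inequality. Otherwise it follows from $L(y,y')\ge ch^{-\eta}w(y)w(y')$. By \eqref{gauss}, $S_h(w^{-1/(\gamma-1)})(x)\le C$, so H\"older's inequality gives $(S_hg(x))^\gamma\le CS_h(wg^\gamma)(x)$. Hence, for some $c_0>0$,
\begin{equation}\label{lower}
|G(h,x,\cdot)g^\gamma|_L^2\ge c_0h^{-\eta}(S_hg(x))^{2\gamma}.
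\end{equation}

\emph{Step 2: loss of expectation.} Let $0<\rho\le t$ and $c_\rho=c_0\rho^{-\eta}$. By \eqref{lower}, $d\langle X\rangle_s\ge c_\rho X_s^{2\gamma}ds$ on $[t-\rho,t]$. We compare $X$ with the constant elasticity of variance diffusion, whose mean is known explicitly \cite{EM}. Let $a=1/(2\gamma-2)$, let $F$ be the distribution function of the Gamma law with density proportional to $s^{a-1}e^{-s}$, and set
\[
\Phi(h,z)=z\,F\Big(\frac{2a^2}{c_\rho hz^{1/a}}\Big),\qquad\Phi(h,0)=0 .
\]
This function is smooth on $(0,\infty)\times[0,\infty)$, and it tends to $z$ locally uniformly as $h\to0$. From $sF''=(a-1-s)F'$ one computes
\[
\tfrac12c_\rho z^{2\gamma}\partial_z^2\Phi=\partial_h\Phi\le0 .
\]
By It\^o's formula, $\Phi(t-s,X_s)$ is a nonnegative local supermartingale on $[t-\rho,t)$. With $c_1=2a^2/c_0$, Fatou's lemma gives
\begin{equation}\label{loss}
\E u(t,x)\le\E\Big[X_{t-\rho}\,F\big(c_1\rho^{\eta-1}X_{t-\rho}^{2-2\gamma}\big)\Big].
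\end{equation}
Since $F<1$, the choice $\rho=t$ shows that
\begin{equation}\label{strict}
\E u(t,x)<S_tu_0(x)\qquad\text{for all }(t,x)\in Q_T .
\end{equation}

\emph{Step 3: large averages are rare.} Fix $\delta\in(0,1)$. For $M>2\|u_0\|_\infty$, define $\rho$ by
\[
\rho^{1-\eta}M^{2\gamma-2}=\delta .
\]
Suppose that $\rho<T$. On $\{X_{t-\rho}\ge M/2\}$, the factor $F$ in \eqref{loss} is at most $1-\theta$, where $\theta>0$ depends on $\delta$ but not on $M$. Let $I(t)=\E\|u(t)\|_1$, which is at most $\|u_0\|_1$ by \eqref{strict}. Integrating \eqref{loss} over $x$ gives
\[
\frac{\theta M}2\int_D\Prob(X_{t-\rho}\ge M/2)\,dx\le I(t-\rho)-I(t).
\]
The integral of the right side over $t\in(\rho,T)$ is at most $\rho\|u_0\|_1$. Therefore
\begin{equation}\label{rare}
\int_\rho^T\!\int_D\Prob(X_{t-\rho}\ge M/2)\,dxdt\le\frac{2\rho\|u_0\|_1}{\theta M}=C_\delta M^{-q_1}.
\end{equation}

\emph{Step 4: large values are rare.} We use a distributional inequality in the manner of Burkholder and Gundy \cite{BG}. Let $\nu_n$ be the restriction of $d\Prob\,dt\,dx$ to $\{t<T\wedge\tau_n\}$. Given $(t,x)$, put $t_0=(t-\rho)^+$ and
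\[
\zeta=t\wedge\tau_n\wedge\inf\{s\in[t_0,t]:X_s\ge M\}.
\]
Let $N'$ and $N''$ be the stochastic integrals over $(t_0,\zeta]\times D$ of
\[
G(t-s,x,y)\,u^\gamma\one_{\{u\le M\}}\qquad\text{and}\qquad G(t-s,x,y)\,u^\gamma\one_{\{u>M\}} .
\]
If $t<\tau_n$, $u(t,x)>M$ and $X_{t_0}<M/2$, then $N'+N''=X_\zeta-X_{t_0}\ge M/2$. The inequality $X_{t_0}<M/2$ is automatic when $t_0=0$. By \eqref{rare} and Markov's inequality,
\[
\nu_n(u>M)\le C_\delta M^{-q_1}+C\int_{Q_T}\big(M^{-4}\E|N'|^4+M^{-2}\E|N''|^2\big)\,dxdt .
\]
By BDG, Lemma \ref{l:hls}, Minkowski's inequality and the contractivity of $S_h$ on $L^{4/b}(D)$,
\[
\int_{Q_T}\E|N'|^4\,dxdt\le C\rho^{2(1-\eta)}\int_{\{u\le M\}}u^{4\gamma}\,d\nu_n .
\]
For $N''$ we use \eqref{upper} with $g=u(s)\one_{\{u(s)>M\}}$. For $t_0<s<\zeta$ we have $S_{t-s}g(x)\le X_s\le M$, and $2\gamma-q_0=1-\frac{2\eta}d\ge0$. Hence
\[
\int_{Q_T}\E|N''|^2\,dxdt\le C\rho^{1-\eta}M^{2\gamma-q_0}\int_{\{u>M\}}u^{q_0}\,d\nu_n .
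\]
By the choice of $\rho$, we arrive at
\[
\nu_n(u>M)\le C_\delta M^{-q_1}+C\delta^2M^{-4\gamma}\int_{\{u\le M\}}u^{4\gamma}d\nu_n+C\delta M^{-q_0}\int_{\{u>M\}}u^{q_0}d\nu_n,
\]
where $C$ does not depend on $\delta$, $M$ or $n$. Fix $q$ with $q_0<q<\min\{q_1,4\gamma\}$. Multiplying by $qM^{q-1}$ and integrating over $M>2\|u_0\|_\infty$ gives
\[
\int u^q\,d\nu_n\le C_\delta+C\delta\int u^q\,d\nu_n .
\]
The integral is finite, because $u\le n$ before $\tau_n$. Choosing $\delta$ small and letting $n\to\infty$, we conclude that
\begin{equation}\label{integrable}
\E\int_{Q_T}u^{q_0}\,dxdt<\infty .
\end{equation}

\emph{Step 5: conclusion.} Let $X^*=\sup_{s\le t}X_s$. By \eqref{upper},
\[
\langle X\rangle_t\le C(X^*)^{1-\frac{2\eta}d}\int_0^t(t-s)^{-\eta}S_{t-s}(u(s)^{q_0})(x)\,ds .
\]
By \eqref{integrable}, the integral has finite expectation for almost every $(t,x)$. The factor in front of it also has finite expectation, because $\Prob(X^*>z)\le X_0/z$ and $0\le1-\frac{2\eta}d<1$. By the Cauchy--Schwarz inequality, $\E\langle X\rangle_t^{1/2}<\infty$. So $X$ is a true martingale, and $\E u(t,x)=S_tu_0(x)$ for almost every $(t,x)$. This contradicts \eqref{strict}.
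\end{proof}

\end{document}
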